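\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\w}{W^{s,p}_0(\Omega)}
\newcommand{\fpl}{(-\Delta)_p^s\,}
\newcommand{\dd}{{\rm d}}
\newcommand{\sd}{\bar{\rm d}}
\DeclareMathOperator*{\osc}{osc}

\title[A short proof of fine boundary regularity]{A short proof of fine boundary regularity\\ for the degenerate fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve the Dirichlet problem for $\fpl$, with $s\in(0,1)$, $p\ge 2$ and a bounded right-hand side, in a bounded $C^{1,1}$ domain, and let $\dd$ be the distance to the boundary. Iannizzotto, Mosconi and Squassina proved that $u/\dd^s$ is H\"older continuous up to the boundary. We give a short proof of their theorem which uses a single explicit barrier. The barrier is allowed to change sign, and it is estimated by comparing it, at each point, with a half-space solution having the same gradient.
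\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec1}

\noindent
The subject of this note is the behavior near $\partial\Omega$ of the solution of
\begin{equation}\label{dp}
\begin{cases}
\fpl u=f & \text{in $\Omega$} \\
u=0 & \text{in $\Omega^c$,}
\end{cases}
\end{equation}
where $\Omega\subset\R^N$, $N\ge 2$, is a bounded domain of class $C^{1,1}$, $s\in(0,1)$, $p\ge 2$, and $f\in L^\infty(\Omega)$. Put $J(t)=|t|^{p-2}t$, and let $\w$ consist of the functions of $W^{s,p}(\R^N)$ which vanish in $\Omega^c=\R^N\setminus\Omega$. The weak solution of \eqref{dp} is the unique $u\in\w$ such that
\begin{equation}\label{weak}
\iint_{\R^N\times\R^N}\frac{J(u(x)-u(y))(\psi(x)-\psi(y))}{|x-y|^{N+ps}}\,dx\,dy=\int_\Omega f\psi\,dx\quad\text{for all $\psi\in\w$.}
\end{equation}
We write $\dd(x)={\rm dist}(x,\Omega^c)$.
\vskip2pt
\noindent
Much is known inside the domain. For H\"older estimates see \cite{DKP,BLS}, and for gradient continuity when $f=0$ and $2\le p<2/(1-s)$ see \cite{GJS}. At the boundary the problem departs from its local model. Solutions of the $p$-Laplace equation are $C^{1,\alpha}$ up to the boundary \cite{L}, whereas those of \eqref{dp} typically vanish like $\dd^s$. The part of the normal derivative is then played by the quotient $u/\dd^s$.
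\vskip2pt
\noindent
For $p=2$, the H\"older continuity of this quotient in $\overline\Omega$ is due to Ros-Oton and Serra \cite{RS1}. For general $p$, Iannizzotto, Mosconi and Squassina first showed in \cite{IMS1} that $u$ is H\"older continuous and $u/\dd^s$ is bounded. They later obtained the following result \cite[Theorem 1.1]{IMS2}, of which we give a new proof.

\begin{theorem}\label{main}
Let $p\ge 2$, $s\in(0,1)$, and let $\Omega$ be a bounded $C^{1,1}$ domain. There are $\alpha\in(0,s]$ and $C>0$, depending only on $N$, $p$, $s$, $\Omega$, with the following property. For every $f\in L^\infty(\Omega)$, if $u\in\w$ is the weak solution of \eqref{dp}, then $u/\dd^s$ extends to a function in $C^\alpha(\overline\Omega)$ and
\[\Big\|\frac{u}{\dd^s}\Big\|_{C^\alpha(\overline\Omega)}\le C\|f\|_{L^\infty(\Omega)}^{\frac{1}{p-1}}.\]
\end{theorem}

\noindent
The range $1<p<2$ was settled in \cite{IM1}, and applications are surveyed in \cite{I}. The recent papers \cite{IM2}, on unbounded reactions, and \cite{N}, on boundary Harnack inequalities, use the estimates of \cite{IMS2} as an input.
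\vskip2pt
\noindent
The proof in \cite{IMS2} treats lower and upper bounds separately, and splits each of them according to the size of a nonlocal excess. Three barriers are needed. The first is a small perturbation of $\dd^s$, handled through changes of variables. The second is a torsion function of a regularized subdomain, handled through a Hopf lemma. The third solves a double obstacle problem and is handled through the Lewy--Stampacchia inequality; it makes up for the lack of explicit functions $w$ with bounded $\fpl w$ such that $w/\dd^s$ changes sign along $\partial\Omega$. We show that $w=\phi\,\dd^s$ has bounded $\fpl w$ near $\partial\Omega$ for \emph{every} smooth $\phi$. With this estimate one barrier is enough, and the four cases merge into one.
\vskip2pt
\noindent
No result of \cite{IMS2} is used. About $\fpl$ we quote only Propositions \ref{global} and \ref{half} below. Both come from \cite{IMS1}, and both are also among the inputs of the original proof.
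\vskip2pt
\noindent
{\bf Sketch of proof.} Let $0\in\partial\Omega$, and suppose that in $\Omega\cap B_R$ the quotient $v=u/\dd^s$ has infimum $m$ and oscillation about $\mu$. Up to replacing $u$ with $-u$, we have $v\ge m+\mu/4$ on half of an interior ball of radius $R/4$. We try to fit below $u$ the function
\[w=\big(m+\sigma\mu\,\eta(x/R)\big)\dd^s,\]
where $\eta$ is a bump function and $\sigma>0$ is small. Whatever the sign and the size of $m$, all the relevant terms are measured by the same quantity
\[T=(|m|+\mu)^{p-2}\,\mu\,R^{-s}.\]
The interior ball produces a gain of order $T$. The bump costs $C\sigma T$. The reaction, the curvature of $\partial\Omega$ and the values of $u$ outside $B_R$ cost a small multiple of $T$. Hence $w\le u$ near $0$, and the oscillation of $v$ drops by $\sigma\mu$.
\vskip2pt
\noindent
To find the cost of the bump at a point $x$, we subtract from $w$ a half-space solution $q(\dd(x)+\xi\cdot(y-x))_+^s$, choosing both the amplitude $q$ and the direction $\xi$ so that the gradients agree at $x$. This removes the principal value and leaves an absolutely convergent integral, linear in the size of the bump.
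\vskip2pt
\noindent
Several ideas are borrowed. Iterating on the oscillation of the quotient is Krylov's method \cite{K}, brought to the fractional setting in \cite{RS1}. The use of a bump function, an alternative in measure and a slowly growing tail goes back to Silvestre \cite{S}. The gain from an interior ball is the central mechanism of \cite{IMS2}, and the shape of our barrier is that of \cite[Lemma 3.4]{IMS2}, where $\phi$ is close to $1$. For linear operators, $\dd^s$ is compared with the power of a tangent affine function in \cite{RS2}, and products $\phi\,\dd^s$ are studied in \cite{AR}. For $\fpl$, related expansions around boundary blow-up profiles appear in \cite{DQ}, whose Lemma 2.3 also records that equal gradients lead to a linear error when $p\ge2$. Our contribution is Proposition \ref{barrier} and the shortening of the proof that it allows.
\vskip2pt
\noindent
{\bf Notation.} We set $D_R(x)=\Omega\cap B_R(x)$, and drop the center when it is the origin. The letters $c$, $C$ stand for positive constants which depend only on $N$, $p$, $s$, $\Omega$ and may vary from line to line. By $o(1)$ we mean a term which tends to $0$ as $\eps\to0^+$, uniformly on compact subsets of the open set under consideration.

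\section{Preliminaries}\label{sec2}

\noindent
Let $\sd=\dd-{\rm dist}(\cdot,\Omega)$ be the signed distance, so that $\sd$ is $1$-Lipschitz and $\dd=\sd_+$. The following properties of bounded $C^{1,1}$ domains are standard (see \cite{DZ}). There is $\rho\in(0,1]$ such that in $\{|\sd|<2\rho\}$ the function $\sd$ is $C^{1,1}$, with $|\nabla\sd|=1$ and $|D^2\sd|\le C$. Moreover, $\dd(x_0+t\nu)=t$ for $0\le t\le\rho$ whenever $\nu$ is the inner unit normal at $x_0\in\partial\Omega$. In particular, if $0<\dd(x)<\rho$, then
\begin{equation}\label{taylor}
|\sd(y)-\dd(x)-\nabla\dd(x)\cdot(y-x)|\le C|y-x|\min\{|y-x|,1\}\quad\text{for all $y\in\R^N$,}
\end{equation}
by Taylor's formula if $|y-x|<\rho$ and by the Lipschitz bound otherwise.
\vskip2pt
\noindent
We need two inequalities for real numbers $a$, $b$:
\begin{gather}
c(|a|+|b|)^{p-2}\le\frac{J(a+b)-J(a)}{b}\le C(|a|+|b|)^{p-2}\qquad(b\ne0),\label{J}\\
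|b_+^s-a_+^s|\le|a|^{s-1}|b-a|\qquad(a\neq0).\label{power}
\end{gather}
The quotient in \eqref{J} equals $(p-1)\int_0^1|a+tb|^{p-2}\,dt$, which is a continuous, positive, $(p-2)$-homogeneous function of $(a,b)\ne(0,0)$. Inequality \eqref{power} reduces by homogeneity to $a=\pm1$, where it is clear.
\vskip2pt
\noindent
If $w:\R^N\to\R$ is bounded and measurable, or $s$-H\"older continuous, we define for $\eps>0$ the truncated operator
\[L_\eps w(x)=2\int_{B_\eps^c(x)}\frac{J(w(x)-w(y))}{|x-y|^{N+ps}}\,dy.\]
These are the two results that we quote.

\begin{proposition}\label{global}
{\rm (Global estimates, \cite[Theorems 1.1 and 4.4]{IMS1})} There are $\beta\in(0,s]$ and $C_0\ge1$, depending only on $N$, $p$, $s$, $\Omega$, such that the weak solution of \eqref{dp} satisfies
\[\|u\|_{C^\beta(\overline\Omega)}+\|u/\dd^s\|_{L^\infty(\Omega)}\le C_0\|f\|_{L^\infty(\Omega)}^{\frac{1}{p-1}}.\]
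\end{proposition}

\begin{proposition}\label{half}
{\rm (Half-space solution, \cite[Lemma 3.2]{IMS1})} The function $h_0(x)=(x_N)_+^s$ satisfies $L_\eps h_0(e_N)\to0$ as $\eps\to0^+$.
\end{proposition}

\noindent
Theorem \ref{main} is trivial for $f=0$. Otherwise we divide $u$ by $C_0\|f\|_{L^\infty(\Omega)}^{1/(p-1)}$. By homogeneity, we may thus assume from now on that $u$ solves \eqref{dp} and that, with $v=u/\dd^s$,
\begin{equation}\label{norm}
|f|\le1,\quad |v|\le 1\quad\text{in $\Omega$,}\qquad \|u\|_{C^\beta(\overline\Omega)}\le1.
\end{equation}
In particular $u\in C(\R^N)$.
\vskip2pt
\noindent
The next lemma merges the comparison argument of \cite[Lemma 9]{LL} with the exterior perturbation formula of \cite[Lemma 2.8]{IMS1}. It requires no ordering between $w$ and $u$ outside $B_{2r}$.

\begin{lemma}\label{comp}
{\rm (Comparison)} Let $r>0$, $K\in\R$, and let $w\in C(\R^N)$ be locally Lipschitz in $\Omega$ and zero in $\Omega^c$. Suppose that $w\le u$ in $B_{2r}\setminus B_r$, that $L_\eps w\le K+o(1)$ in $D_r$, and that
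\begin{equation}\label{G}
G(x):=2\int_{B_{2r}^c}\frac{J(u(y)-w(x))-J(w(y)-w(x))}{|x-y|^{N+ps}}\,dy>K+1\quad\text{for all $x\in D_r$.}
\end{equation}
Then $w\le u$ in $D_r$.
\end{lemma}
\begin{proof}
Fix $\tau>0$ and let $\psi=(w-u-\tau)_+\chi_{B_{2r}}$. By continuity, $\psi$ has compact support in $D_r$. Hence $\psi=(\zeta(w-u-\tau))_+$ for some cut-off function $\zeta\in C_c^\infty(D_r)$, which shows that $\psi\in\w$. Set
\[Q(x,y)=\frac{J(w(x)-w(y))-J(u(x)-u(y))}{|x-y|^{N+ps}}\,\chi_{\{|x-y|\ge\eps\}},\qquad 0<\eps<r.\]
Since $Q$ is antisymmetric,
\[\int_{D_r}(L_\eps w-L_\eps u)\psi\,dx=\iint_{B_{2r}\times B_{2r}}Q(x,y)(\psi(x)-\psi(y))\,dx\,dy+2\int_{D_r}\psi(x)\int_{B_{2r}^c}Q(x,y)\,dy\,dx.\]
The first term on the right is nonnegative, because $Q(x,y)$, when it is not zero, has the sign of $(w-u)(x)-(w-u)(y)$. The second is at least $\int_{D_r} G\psi\,dx$, because $u(x)<w(x)$ wherever $\psi(x)>0$. As $\eps\to0^+$, symmetrization, dominated convergence and \eqref{weak} give $\int \psi L_\eps u\,dx\to\int f\psi\,dx$. Since $f\ge-1$, we obtain
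\[\int_{D_r}(G-K-1)\psi\,dx\le0.\]
By \eqref{G}, $\psi=0$. It remains to let $\tau\to0^+$.
\end{proof}

\section{The barrier}\label{sec3}

\noindent
In this section we estimate the operator on $\phi\,\dd^s$. The factor $\phi$ may vanish or change sign, and the bound is linear in the size $\lambda$ of its variation.

\begin{proposition}\label{barrier}
{\rm (Barrier)} Let $0<R\le\rho$, $0<\lambda\le A$, and let $\phi\in C^2(\R^N)$ satisfy
\[\|\phi\|_\infty\le A,\qquad \osc_{\R^N}\phi+R\|\nabla\phi\|_\infty+R^2\|D^2\phi\|_\infty\le\lambda.\]
Then $w=\phi\,\dd^s$ satisfies
\[|L_\eps w|\le CA^{p-2}\Big(\frac{\lambda}{R^s}+A\Big)+o(1)\quad\text{in $\{0<\dd<R\}$.}\]
\end{proposition}
\begin{proof}
Fix $x$ with $\delta=\dd(x)\in(0,R)$, and let $\nu=\nabla\dd(x)$. Since $L_\eps$ is odd, we may assume $\phi(x)\ge0$. Throughout the proof we write $t=|y-x|$, and we use the modulus
\[\kappa(\tau)=\lambda\min\{\tau/R,1\}+A\min\{\tau,1\},\]
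which is nondecreasing, concave, and equal to $(\lambda/R+A)\tau$ on $[0,R]$.
\vskip2pt
\noindent
{\bf Step 1 (the half-space solution).} Choose $q\ge0$ and a unit vector $\xi$ such that
\[q\,\xi=\phi(x)\nu+\frac{\delta}{s}\nabla\phi(x),\]
and define
\[\ell(y)=\delta+\xi\cdot(y-x),\qquad h=q\,\ell_+^s,\qquad g=w-h.\]
This choice makes $\nabla g(x)=0$. We have $|q-\phi(x)|\le|q\xi-\phi(x)\nu|\le\lambda\delta/(sR)$, and therefore
\begin{equation}\label{b1}
q\le CA,\qquad |q-\phi(x)|+q|\xi-\nu|\le C\kappa(\delta).
\end{equation}
Combining this with $|\phi(y)-\phi(x)|\le\kappa(t)$ and \eqref{taylor}, we get for all $y\in\R^N$
\begin{equation}\label{b2}
|\phi(y)-q|\le C(\kappa(t)+\kappa(\delta)),\qquad q|\sd(y)-\ell(y)|\le Ct\,(\kappa(t)+\kappa(\delta)).
\end{equation}
Moreover, a rigid motion, a dilation and Proposition \ref{half} give
\begin{equation}\label{b3}
L_\eps h(x)=q^{p-1}\delta^{-s}L_{\eps/\delta}h_0(e_N)\to0\quad\text{as $\eps\to0^+$,}
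\end{equation}
uniformly in $x$ as long as $\delta$ stays away from $0$.
\vskip2pt
\noindent
{\bf Step 2 (the remainder).} We show that, whenever $\ell(y)\neq0$,
\begin{equation}\label{b4}
|g(y)-g(x)|\le C\kappa(t)\big(t^s+t\,|\ell(y)|^{s-1}\big).
\end{equation}
Suppose first that $t\ge\delta/2$, so that $\kappa(\delta)\le2\kappa(t)$ and $\dd(x),\dd(y)\le3t$. Then \eqref{b4} follows by applying \eqref{b1}, \eqref{b2} and \eqref{power} to
\[g(y)-g(x)=(\phi(y)-q)\dd^s(y)+q\big(\sd_+^s(y)-\ell_+^s(y)\big)-(\phi(x)-q)\delta^s.\]
Suppose now that $t<\delta/2$. In $B_{\delta/2}(x)$ both $\dd$ and $\ell$ lie between $\delta/2$ and $3\delta/2$. So $g$ is $C^{1,1}$ in this ball, and almost everywhere in it
\begin{align*}
D^2g&=s(s-1)\big[\phi\,\dd^{s-2}\,\nabla\dd\otimes\nabla\dd-q\,\ell^{s-2}\,\xi\otimes\xi\big]\\
&\quad+s\,\dd^{s-1}\big(\phi\,D^2\dd+\nabla\phi\otimes\nabla\dd+\nabla\dd\otimes\nabla\phi\big)+\dd^sD^2\phi.
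\end{align*}
Since $\delta<R$, the second line is bounded by $C(A+\lambda/R)\delta^{s-1}=C\kappa(\delta)\delta^{s-2}$. The square bracket equals
\[\big((\phi-q)\dd^{s-2}+q(\dd^{s-2}-\ell^{s-2})\big)\nabla\dd\otimes\nabla\dd+q\,\ell^{s-2}(\nabla\dd\otimes\nabla\dd-\xi\otimes\xi).\]
It obeys the same bound, because \eqref{b1}, \eqref{b2} and $|\nabla\dd-\nu|\le C\delta$ give
\[|\phi-q|+\frac{q|\dd-\ell|}{\delta}+q|\nabla\dd-\xi|\le C\kappa(\delta)\quad\text{in $B_{\delta/2}(x)$.}\]
Recalling that $\nabla g(x)=0$, we conclude that
\[|g(y)-g(x)|\le C\kappa(\delta)\delta^{s-2}t^2=C\kappa(t)\delta^{s-1}t\le C\kappa(t)t^s.\]
\vskip2pt
\noindent
{\bf Step 3 (integration).} For all $y\in\R^N$ we have $|h(y)-h(x)|\le CAt^s$ and
\[|w(y)-w(x)|\le|\phi(y)|\,|\dd^s(y)-\delta^s|+\delta^s|\phi(y)-\phi(x)|\le At^s+R^s\lambda\min\{t/R,1\}\le2At^s.\]
Hence, by \eqref{J} and $p\ge2$,
\[|L_\eps w(x)-L_\eps h(x)|\le CA^{p-2}\int_{\R^N}\frac{|g(y)-g(x)|}{|y-x|^{N+2s}}\,dy.\]
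For every $\tau>0$,
\[\int_{B_\tau(x)}|\ell|^{s-1}\,dy\le C\tau^{N-1}\int_{-\tau}^{\tau}|\delta+z|^{s-1}\,dz\le C\tau^{N-1}\int_{-\tau}^{\tau}|z|^{s-1}\,dz\le C\tau^{N+s-1}.\]
So, by \eqref{b4}, the annulus $B_\tau(x)\setminus B_{\tau/2}(x)$ contributes at most $C\kappa(\tau)\tau^{-s}$ to the integral over $\R^N$. Taking $\tau=2^j$ and summing geometric series (recall that $0<s<1$), we find
\[|L_\eps w(x)-L_\eps h(x)|\le CA^{p-2}\sum_{j\in\mathbb Z}\frac{\kappa(2^j)}{2^{js}}\le CA^{p-2}\Big(\frac{\lambda}{R^s}+A\Big).\]
Together with \eqref{b3}, this is the assertion.
\end{proof}

\section{The oscillation bound}\label{sec4}

\noindent
We now use the barrier to lower the oscillation of $v=u/\dd^s$ by a fixed factor. We keep the normalization \eqref{norm}, place the origin at an arbitrary point of $\partial\Omega$, and write
\[\omega(r)=\osc_{D_r}v\qquad(r>0).\]

\begin{proposition}\label{step}
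{\rm (Oscillation bound)} There are $\gamma\in(0,s)$ and $R_0\in(0,\rho]$, depending only on $N$, $p$, $s$, $\Omega$, such that for all $R\in(0,R_0]$ and $\mu\ge R^\gamma$
\[\omega(r)\le\mu\Big(\frac rR\Big)^\gamma\ \text{ for all $r\ge R$}\quad\Longrightarrow\quad\omega\Big(\frac R8\Big)\le8^{-\gamma}\mu.\]
\end{proposition}
\begin{proof}
Let $\gamma>0$ be so small that $\gamma(p-1)\le s/2$ and $\sigma:=1-8^{-\gamma}\le1/2$. It will be fixed at the end, and the constants $c$, $C$ do not depend on it. Set $m=\inf_{D_R}v$ and $M=\sup_{D_R}v$. Since $\omega$ is nondecreasing, we only have to consider the case
\begin{equation}\label{o1}
M-m\ge8^{-\gamma}\mu\ge\mu/2.
\end{equation}
Let $\nu$ be the inner unit normal at $0$. The ball $\tilde B=B_{R/4}(3R\nu/4)$ lies in $D_R\setminus B_{R/2}$, and $\dd\ge R/2$ in $\tilde B$. The statement is unchanged if $(u,f)$ is replaced with $(-u,-f)$. We may therefore assume that
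\[E=\big\{y\in\tilde B:\,v(y)\ge(m+M)/2\big\}\quad\text{satisfies}\quad|E|\ge|\tilde B|/2.\]
Fix once and for all $\eta\in C_c^\infty(B_{1/4})$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/8}$, and set
\[w(x)=\Big(m+\sigma\mu\,\eta\Big(\frac xR\Big)\Big)\dd^s(x),\qquad A=|m|+\mu,\qquad T=\frac{A^{p-2}\mu}{R^s}.\]
We shall apply Lemma \ref{comp} with $r=R/4$. Note that $w=m\,\dd^s\le u$ in $B_{R/2}\setminus B_{R/4}$.
\vskip2pt
\noindent
{\bf Step 1 (the cost).} Proposition \ref{barrier}, with $C\sigma\mu$ and $CA$ in place of $\lambda$ and $A$, gives
\[L_\eps w\le K+o(1)\quad\text{in $D_{R/4}$,}\qquad K=C\Big(\sigma+\frac{AR^s}{\mu}\Big)T.\]
From $|m|\le1$, $\mu\ge R^\gamma$ and $R\le1$ we get $AR^s/\mu\le2R^{s-\gamma}\le2R^{s/2}$, as well as $T\ge\mu^{p-1}R^{-s}\ge R^{-s/2}$. Hence
\begin{equation}\label{o2}
K+1\le C(\sigma+R^{s/2})T.
\end{equation}
\vskip2pt
\noindent
{\bf Step 2 (the gain).} Fix $x\in D_{R/4}$ and consider the integral $G(x)$ in \eqref{G}. For $|y|\ge R/2$ we have $|y|/2\le|x-y|\le2|y|$, and the numerator of the integrand is $J(a+b)-J(a)$, where
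\[a=m\,\dd^s(y)-w(x),\qquad b=u(y)-m\,\dd^s(y).\]
The numerator has the sign of $b$, so it vanishes in $\Omega^c$ and is nonnegative in $D_R$. If $y\in E$, then \eqref{o1}, $\dd(y)\ge R/2$ and $\dd(x)\le R/4$ give
\[b\ge c\mu R^s,\qquad|a|\ge(2^{-s}-4^{-s})|m|R^s-\mu R^s.\]
It follows that $AR^s\le C(|a|+b)$. By \eqref{J}, the contribution of $E$ to $G(x)$ is at least
\begin{equation}\label{o3}
c\,(AR^s)^{p-2}\,\mu R^s\,\frac{|E|}{R^{N+ps}}\ge cT.
\end{equation}
\vskip2pt
\noindent
{\bf Step 3 (the tail).} Negative contributions to $G(x)$ come only from points $y\in\Omega\setminus B_R$ at which $b<0$. For such a point put $t=|y|/R\ge1$. The assumption on $\omega$ yields $M-v(y)\le\mu t^\gamma$, so $m-v(y)\le\mu(t^\gamma-8^{-\gamma})$ by \eqref{o1}. Since $\dd(x),\dd(y)\le|y|$, we get
\[|b|\le\mu(t^\gamma-8^{-\gamma})|y|^s,\qquad|a|+|b|\le3At^\gamma|y|^s.\]
By \eqref{J} and polar coordinates, the total contribution of these points is at least $-CS(\gamma)T$, where
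\[S(\gamma)=\int_1^\infty\frac{t^{\gamma(p-2)}(t^\gamma-8^{-\gamma})}{t^{1+s}}\,dt=\frac{1}{s-\gamma(p-1)}-\frac{8^{-\gamma}}{s-\gamma(p-2)}.\]
\vskip2pt
\noindent
{\bf Step 4 (conclusion).} By \eqref{o2}, \eqref{o3} and Step 3,
\[G-K-1\ge\big(c-C(S(\gamma)+\sigma+R^{s/2})\big)T\quad\text{in $D_{R/4}$.}\]
Both $S(\gamma)$ and $\sigma$ tend to $0$ with $\gamma$. We can thus fix $\gamma$ and $R_0$, depending only on $N$, $p$, $s$, $\Omega$, so that the right-hand side is positive for $R\le R_0$. Lemma \ref{comp} then gives $w\le u$ in $D_{R/4}$. In particular $v\ge m+\sigma\mu$ in $D_{R/8}$, and
\[\omega(R/8)\le M-m-\sigma\mu\le(1-\sigma)\mu=8^{-\gamma}\mu.\qedhere\]
\end{proof}

\begin{remark}
The assumption $p\ge2$ enters through the fact that $t\mapsto t^{p-2}$ is nondecreasing on $(0,\infty)$. The argument as written does not cover the singular case treated in \cite{IM1}.
\end{remark}

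\section{Weighted H\"older regularity}\label{sec5}

\noindent
It remains to iterate Proposition \ref{step} and to pass from the boundary to the whole domain. We still assume \eqref{norm}.

\begin{theorem}\label{decay}
Let $\gamma$, $R_0$ be as in Proposition \ref{step}, and let $\Lambda=2(8/R_0)^\gamma$. Then
\[\osc_{D_r(x_0)}v\le\Lambda r^\gamma\quad\text{for all $x_0\in\partial\Omega$ and $r>0$.}\]
\end{theorem}
\begin{proof}
Take $x_0=0$. Since $|v|\le1$, the inequality holds for all $r\ge R_0/8$. Suppose that it holds for all $r\ge r_1$, where $0<r_1\le R_0/8$. For each $R\in[r_1,8r_1]$, Proposition \ref{step} applies with $\mu=\Lambda R^\gamma$ and gives $\omega(R/8)\le\Lambda(R/8)^\gamma$. So the inequality holds for all $r\ge r_1/8$, and by induction for all $r>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha=\beta\gamma/(s+\gamma)\in(0,s)$. In view of \eqref{norm}, it suffices to prove that $|v(x)-v(y)|\le Ct^\alpha$ for all $x,y\in\Omega$ with $t=|x-y|\in(0,1]$. Set $r=t^{\beta/(s+\gamma)}$, so that $r\ge t$ and $r^\gamma=t^\beta r^{-s}=t^\alpha$.
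\begin{itemize}
\item[$(a)$] If $\dd(x)<r$, let $x_0\in\partial\Omega$ be a point nearest to $x$. Then $x,y\in D_{2r}(x_0)$, and Theorem \ref{decay} gives $|v(x)-v(y)|\le\Lambda(2r)^\gamma\le2\Lambda t^\alpha$.
\item[$(b)$] If $\dd(x)\ge r$, then by \eqref{norm} and $\beta\le s$
\[|v(x)-v(y)|=\frac{|u(x)-u(y)+v(y)(\dd^s(y)-\dd^s(x))|}{\dd^s(x)}\le\frac{t^\beta+t^s}{r^s}\le2t^\alpha.\]
\end{itemize}
Thus $v$ extends to $\overline\Omega$ with $\|v\|_{C^\alpha(\overline\Omega)}\le C$. Multiplying back by $C_0\|f\|_{L^\infty(\Omega)}^{1/(p-1)}$ gives the estimate for the original solution.
\end{proof}

\end{document}
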